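\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\dd}{/\hspace*{-0.5mm}/}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\Ef}{\ce|f}

\begin{document}

\title[On the lax epimorphism factorization]{On the lax epimorphism factorization:\\ a short proof and a correction}
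\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lucatelli Nunes and Sousa on the existence of orthogonal $LaxEpi$-factorization systems in 2-categories. Their concrete description of this system in $\Cat$ is false, as posets with four elements show. We correct the description and prove it directly.
\end{abstract}

\maketitle

\section{Introduction}

A 1-cell $e:A\to B$ of a 2-category is a \emph{lax epimorphism} if every 2-cell $xe\Rightarrow ye$ comes from exactly one 2-cell $x\Rightarrow y$. When all 2-cells are identities, this is the cancellation property of an epimorphism. One therefore expects the lax epimorphisms to form the left class of an orthogonal factorization system, as epimorphisms often do, and as initial functors do in the comprehensive factorization of Street and Walters \cite{SW}. Lucatelli Nunes and Sousa \cite{LS} state two theorems to this effect.

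The first, \cite[Theorem 3.15]{LS}, gives such a system in every 2-category that has conical colimits and is almost cowellpowered with respect to lax epimorphisms. We prove it under the same hypotheses (Theorem \ref{t:ofs}). The original argument, which is close to Bousfield's existence theorem \cite{Bou}, first establishes that lax epimorphisms are closed under colimits and derives three stability properties. It then builds a terminal factorization with two colimits, and treats the existence and the uniqueness of diagonals with two more. Our proof needs no closure theorem and no terminal object. One colimit produces the factorization, and a second one gives existence and uniqueness of diagonals together.

The second, \cite[Theorem 4.6]{LS}, asserts that in $\Cat$, and in the 2-category $\CAT$ of locally small categories, the right class consists of the \emph{discrete splitting bifibrations}. We cannot prove this statement, because \emph{it is false}: these functors are not closed under composition (Example \ref{e:counter}). We know of no earlier record of the error. What we prove instead is that both $\Cat$ and $\CAT$ have the factorization system, with an explicit right class and an explicit factorization (Theorem \ref{t:cat}). The correct right class differs from that of \cite{LS} in one clause (Proposition \ref{p:dsb}), and no other correction is possible, since the left class determines the right one. We also answer the question on inserters raised in \cite{LS} (Remark \ref{r:inserter}).

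The correction comes from Isbell's theory of dominions and zig-zags \cite{I1,I3}; see also \cite{Mit}. It is a classical feature of that theory that a morphism need not be epic onto its dominion, so that one has to pass to a smaller, \emph{stable}, dominion. We factorize a functor by taking a stable dominion and then splitting some of its idempotents. The use of split factorizations of identities, both as objects and to construct diagonals, is taken from \cite{LS}. The connection between fully faithful lax epimorphisms and Cauchy completion is studied in \cite{LPS} and \cite{DM}.

Background on 2-categories and their colimits can be found in \cite{Lack} and \cite{Kelly}, and on factorization systems in \cite{FK} and \cite{AHS}. Smallness refers to a fixed universe, and we assume the axiom of choice. No result of \cite{LS} is used without proof.

\section{Lax epimorphisms and zig-zags}

This section fixes the terminology, which is that of \cite{LS}, and ends with the criterion for lax epimorphic functors needed in Section \ref{s:cat}.

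\begin{definition}
Let $\A$ be a 2-category.
\begin{enumerate}[(a)]
\item A 1-cell $e$ is a \emph{lax epimorphism} if $\A(e,X)$ is fully faithful for every object $X$.
\item We write $e\perp m$ if every commutative square $mr=se$ has exactly one \emph{diagonal}, that is, one 1-cell $t$ with $te=r$ and $mt=s$. If $e\perp m$ for all lax epimorphisms $e$, then $m$ is a \emph{lax strong monomorphism}.
\item Two classes $\ce$ and $\cm$ of 1-cells, closed under composition with isomorphisms, form an \emph{orthogonal factorization system} if every 1-cell equals $me$ for some $e\in\ce$ and $m\in\cm$, and if, for all $e:A\to B$ in $\ce$ and $m:C\to D$ in $\cm$, the canonical functor
\begin{equation}\label{eq:pb}
\A(B,C)\longrightarrow \A(A,C)\times_{\A(A,D)}\A(B,D)
\end{equation}
is an isomorphism.
\end{enumerate}
\end{definition}

\begin{remark}\label{r:basic}
(1) Lax epimorphisms clearly include the isomorphisms and are closed under composition. The same holds for lax strong monomorphisms.

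(2) The functor \eqref{eq:pb} is bijective on objects exactly when $e\perp m$. If $e$ is a lax epimorphism, it is always fully faithful (as noted in \cite[Remark 3.3]{LS}). Indeed, let $\alpha:te\Rightarrow t'e$ and $\beta:mt\Rightarrow mt'$ satisfy $m\ast\alpha=\beta\ast e$. There is a unique $\theta$ with $\theta\ast e=\alpha$, and $m\ast\theta=\beta$ because the two sides agree after whiskering with $e$. Thus only $e\perp m$ will have to be checked.

(3) We recall the standard fact that, in an orthogonal factorization system, $\cm$ consists of all $m$ such that $e\perp m$ for every $e\in\ce$ \cite{FK,AHS}. In particular, $\cm$ is closed under composition.
\end{remark}

\begin{notation}
Let $F:A\to B$ be a functor and $g$ a morphism of $B$. The objects of the category $g\dd F$ are the triples $(h,a,k)$ describing a factorization $\bullet\xrightarrow{h}Fa\xrightarrow{k}\bullet$ of $g$. A morphism $(h,a,k)\to(h',a',k')$ is an $f:a\to a'$ with $Ff\cdot h=h'$ and $k'\cdot Ff=k$. We write $\sim$ for lying in the same connected component. Composition with morphisms $u$ and $v$ on the two sides gives a functor $g\dd F\to vgu\dd F$, $(h,a,k)\mapsto(hu,a,vk)$.

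Given objects $a,a'$ of $A$ and $g:Fa\to Fa'$, an \emph{$F$-zig-zag for $g$} is a finite path in $g\dd F$, with arrows in either direction, from $(1,a,g)$ to $(g,a',1)$. For instance, $f:a\to a'$ is itself an $F$-zig-zag for $Ff$.
\end{notation}

The next lemma is a form of the connectedness criterion of Ad\'amek, El Bashir, Sobral and Velebil \cite{AeBSV}. We include a proof that also covers $\CAT$.

\begin{lemma}\label{l:crit}
A functor $Q:A\to X$ is a lax epimorphism in $\Cat$, or in $\CAT$, if and only if
\begin{enumerate}[\rm(a)]
\item every object of $X$ is a retract of some $Qa$, and
\item for all $a,a'\in A$, every $g:Qa\to Qa'$ has a $Q$-zig-zag.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a lax epimorphism. It suffices to show that $g\dd Q$ is nonempty and connected for every $g:x\to y$. Consider the functors $K=X(x,-)$ and $L=2^{X(-,y)}$ from $X$ to $\Set$. (In $\Cat$, replace $\Set$ by a small full subcategory containing their values.) By the Yoneda Lemma, the transformations $K\Rightarrow L$ correspond bijectively to the subsets $U\subseteq X(x,y)$, via $\gamma^U(h)=\{k\mid kh\in U\}$. If $g\dd Q$ were empty, $\gamma^{\{g\}}$ and $\gamma^{\emptyset}$ would have the same restriction along $Q$, which is impossible. If $Z$ is a component of $g\dd Q$, then $\gamma_a(h)=\{k\mid (h,a,k)\in Z\}$ defines a natural transformation $KQ\Rightarrow LQ$. It equals some $\gamma^U\ast Q$. So whether $(h,a,k)$ lies in $Z$ depends only on $kh$, and $Z=g\dd Q$.

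Conversely, assume (a) and (b), and let $K,L:X\to Y$ and $\gamma:KQ\Rightarrow LQ$ be arbitrary. By naturality, $Lk\cdot\gamma_a\cdot Kh$ depends only on the component of $(h,a,k)$. Hence (b) gives
\begin{equation}\label{eq:nat}
Lg\cdot\gamma_a=\gamma_{a'}\cdot Kg\qquad\text{for all } g:Qa\to Qa'.
\end{equation}
For each $x$ choose $x\xrightarrow{h}Qa\xrightarrow{k}x$ with $kh=1$. An extension of $\gamma$ must have the components $\bar\gamma_x=Lk\cdot\gamma_a\cdot Kh$. These are natural, since for $g:x\to x'$ equation \eqref{eq:nat} gives
\[
Lg\cdot\bar\gamma_x=Lk'\cdot L(h'gk)\cdot\gamma_a\cdot Kh=Lk'\cdot\gamma_{a'}\cdot K(h'gk)\cdot Kh=\bar\gamma_{x'}\cdot Kg .
\]
They extend $\gamma$: if $x=Qa_0$, then \eqref{eq:nat} gives $\bar\gamma_x=Lk\cdot Lh\cdot\gamma_{a_0}=\gamma_{a_0}$.
\end{proof}

\section{Existence of the $LaxEpi$-factorization system}

In this section $\A$ is a 2-category with small hom-categories. As usual, conical colimits are understood in the 2-categorical sense. Thus 2-cells between 1-cells out of a colimit correspond bijectively, by whiskering with the injections, to compatible families of 2-cells.

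\begin{definition}
For $f:A\to B$, the category $\Ef$ has as objects the factorizations $(d,D,p)$, where $d:A\to D$ is a lax epimorphism and $pd=f$. A morphism $(d,D,p)\to(d',D',p')$ is a 1-cell $u:D\to D'$ with $ud=d'$ and $p'u=p$. The 2-category $\A$ is \emph{almost cowellpowered with respect to lax epimorphisms} if each $\Ef$ has a weakly terminal set, that is, a small set of objects such that every object has a morphism into one of them.
\end{definition}

Taking the colimit of the full subcategory on a weakly terminal set, as we do below, is a known variant of Freyd's argument for the General Adjoint Functor Theorem (cf.\ \cite[Section 4.6]{Riehl}).

\begin{theorem}\label{t:ofs}
If $\A$ has conical colimits and is almost cowellpowered with respect to lax epimorphisms, then the lax epimorphisms and the lax strong monomorphisms form an orthogonal factorization system in $\A$.
\end{theorem}

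\begin{proof}
By Remark \ref{r:basic}, we only have to factorize a given $f:A\to B$.

\vskip2mm\noindent
(1) \emph{The factorization.} Let $(e_i,E_i,m_i)_{i\in I}$ be a weakly terminal set of $\Ef$. Consider the diagram formed by the $e_i:A\to E_i$ and by all morphisms $u:E_i\to E_j$ of $\Ef$. Let $C$ be its colimit, with injections $e:A\to C$ and $c_i:E_i\to C$. The cocone formed by $f$ and the $m_i$ induces $m:C\to B$ with $me=f$ and $mc_i=m_i$.

The 1-cell $e$ is a lax epimorphism. Indeed, given $\alpha:xe\Rightarrow ye$, there are unique 2-cells $\alpha_i:xc_i\Rightarrow yc_i$ with $\alpha_i\ast e_i=\alpha$. By uniqueness, $\alpha_j\ast u=\alpha_i$ for each $u:E_i\to E_j$ of the diagram. So $\alpha$ belongs to exactly one compatible family, as required.

\vskip2mm\noindent
(2) \emph{$m$ is a lax strong monomorphism.} Let $mr=sq$, where $q:P\to Q$ is a lax epimorphism. Let $T$ be the set, possibly empty, of all diagonals of this square. Let $R$ be the colimit of the diagram formed by $q$, $r$ and all $t\in T$, with injections $k$ and $l$:
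\[
\xymatrix@C=3.5em{P\ar[r]^q\ar[d]_r&Q\ar[d]^l\ar@{.>}[dl]_{t}\\ C\ar[r]_k&R}
\]
Thus $kr=lq$, and $kt=l$ for all $t\in T$. The 1-cells $m$ and $s$ induce $w:R\to B$ with $wk=m$ and $wl=s$.

The 1-cell $k$ is a lax epimorphism. Indeed, given $\alpha:xk\Rightarrow yk$, there is a unique $\beta:xl\Rightarrow yl$ with $\beta\ast q=\alpha\ast r$. By uniqueness, $\alpha\ast t=\beta$ for each $t\in T$. So again $\alpha$ belongs to exactly one compatible family.

Hence $(ke,R,w)$ is an object of $\Ef$, and it has a morphism $v$ into some $(e_j,E_j,m_j)$. Every $vkc_i:E_i\to E_j$ is a morphism of $\Ef$, so it occurs in the diagram of (1). Therefore $c_jvkc_i=c_i$ for all $i$, and also $c_jvke=c_je_j=e$. It follows that $c_jvk=1_C$. Now $d=c_jvl$ is a diagonal, since
\[
dq=c_jvkr=r\qquad\text{and}\qquad md=m_jvl=wl=s,
\]
and it is the only one, since every $t\in T$ satisfies $t=c_jvkt=c_jvl=d$.
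\end{proof}

\section{The factorization in $\Cat$}\label{s:cat}

We now construct the factorization of a functor explicitly, without using Theorem \ref{t:ofs}. The construction and the proofs are the same in $\Cat$ and in $\CAT$. The point is to keep only those morphisms that have a zig-zag whose entries again have such zig-zags, and so on indefinitely.

\begin{definition}
Let $F:A\to B$ be a functor. A family $S$ of subsets $S(a,a')\subseteq B(Fa,Fa')$, indexed by the pairs of objects of $A$, is \emph{stable} if every $g\in S(a,a')$ has an $F$-zig-zag \emph{within $S$}. This means that each vertex $(h,z,k)$ of the zig-zag has $h\in S(a,z)$ and $k\in S(z,a')$. A union of stable families is stable, so there is a largest one. We denote it by $D_F$ and call it the \emph{stable dominion} of $F$.
\end{definition}

\begin{lemma}\label{l:dom}
Let $F:A\to B$ be a functor.
\begin{enumerate}[\rm(1)]
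\item If $FG=HQ$, where $Q$ is a lax epimorphism, then $Hg\in D_F(Gw,Gw')$ for every $g:Qw\to Qw'$.
\item $D_F$ is a category with the same objects as $A$, and $F$ factors as $A\xrightarrow{J}D_F\to B$, where $Jf=Ff$ and the second functor is the inclusion on hom-sets. The functor $J$ is a lax epimorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) These morphisms $Hg$ form a stable family. Indeed, $g$ has a $Q$-zig-zag by Lemma \ref{l:crit}, and $(h,z,k)\mapsto(Hh,Gz,Hk)$ carries it to an $F$-zig-zag for $Hg$ within the family.

(2) By (1) with $G=Q=1_A$, the family $D_F$ contains every $Ff$, and in particular the identities. So it is contained in the family $S$ of all composites $g'g$ with $g\in D_F(a,a')$ and $g'\in D_F(a',a'')$. Take zig-zags for $g$ and $g'$ within $D_F$, and compose them with $g'$ and $g$, respectively. This gives a path
\[
(1,a,g'g)\sim(g,a',g')\sim(g'g,a'',1)
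\]
within $S$. Thus $S$ is stable, and $S=D_F$. Finally, a zig-zag within $D_F$ is a $J$-zig-zag, so $J$ is a lax epimorphism by Lemma \ref{l:crit}.
\end{proof}

\begin{definition}\label{d:closed}
A functor $P:C\to B$ is \emph{stably closed} if the following conditions hold.
\begin{enumerate}[(S1)]
\item $P$ is faithful.
\item $P$ lifts splittings of idempotents uniquely: if $b\xrightarrow{h}Pc\xrightarrow{k}b$ satisfy $kh=1_b$ and $hk=Pp$ for some $p:c\to c$, then there is exactly one pair $c_0\xrightarrow{h_0}c\xrightarrow{k_0}c_0$ with $Ph_0=h$ and $Pk_0=k$.
\item Every $g\in D_P(c,c')$ equals $Pf$ for some $f:c\to c'$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:cat}
In $\Cat$ and in $\CAT$, the lax epimorphisms and the stably closed functors form an orthogonal factorization system. In particular, the stably closed functors are precisely the lax strong monomorphisms.
\end{theorem}

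\begin{proof}
Both classes are clearly closed under composition with isomorphisms.

\vskip2mm\noindent
(1) \emph{The factorization.} Given $F:A\to B$, define a category $\E$ as follows.
\begin{itemize}
\item An object over $b\in B$ is a triple $s=(h,a,k)$, where $b\xrightarrow{h}Fa\xrightarrow{k}b$ satisfy $kh=1_b$ and $hk\in D_F(a,a)$.
\item A morphism from $s$, over $b$, to $s'=(h',a',k')$, over $b'$, is a $g:b\to b'$ such that $h'gk\in D_F(a,a')$.
\item Two objects over $b$ are identified if $1_b$ is a morphism between them in both directions.
\end{itemize}
Identities of $B$ give morphisms $s\to s$, and morphisms compose because $h''g'gk=(h''g'k')(h'gk)$. Consequently the identification is an equivalence relation that does not affect the hom-sets. Let $P:\E\to B$ be the projection, and define $E:A\to\E$ by $Ea=(1,a,1)$ and $Ef=Ff$. Then $F=PE$. The category $\E$ is locally small, and it is small if $A$ and $B$ are.

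\vskip2mm\noindent
(2) \emph{$E$ is a lax epimorphism.} The morphisms $h:s\to Ea$ and $k:Ea\to s$ exhibit $s=(h,a,k)$ as a retract of $Ea$. Since $\E(Ea,Ea')=D_F(a,a')$, a zig-zag within $D_F$ is an $E$-zig-zag. So Lemma \ref{l:crit} applies.

\vskip2mm\noindent
(3) \emph{$P$ is stably closed.} Condition (S1) is clear.

For (S2), let $s=(h,a,k)$ lie over $b$, and let $b_0\xrightarrow{u}b\xrightarrow{v}b_0$ be such that $vu=1$ and $uv$ is a morphism $s\to s$, that is, $huvk\in D_F(a,a)$. This same condition says that $t=(hu,a,vk)$ is an object, and that $u:t\to s$ and $v:s\to t$ are morphisms. If $t'$ is another such object, then $1=vu$ is a morphism $t\to t'$ and a morphism $t'\to t$, so $t=t'$.

For (S3), note that $F$ factors through the lax epimorphism $A\xrightarrow{E}\E\xrightarrow{J}D_P$. By Lemma \ref{l:dom}(1) with $G=1_A$, we get $D_P(Ea,Ea')\subseteq D_F(a,a')$. If now $g\in D_P(s,s')$, then $h'gk\in D_P(Ea,Ea')\subseteq D_F(a,a')$. This says that $g$ is a morphism $s\to s'$ of $\E$.

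\vskip2mm\noindent
(4) \emph{Diagonals.} Consider a commutative square
\[
\xymatrix{W\ar[r]^Q\ar[d]_G&X\ar[d]^H\\ C\ar[r]_M&Y}
\]
with $Q$ a lax epimorphism and $M$ stably closed. By Lemma \ref{l:dom}(1), (S3) and (S1), each $g:Qw\to Qw'$ determines a unique $\tilde g:Gw\to Gw'$ with $M\tilde g=Hg$.

For each $x\in X$, use Lemma \ref{l:crit} to choose $x\xrightarrow{h}Qw\xrightarrow{k}x$ with $kh=1$. Since $Hh\cdot Hk=M\widetilde{hk}$, condition (S2) gives a unique pair
\[
Tx\xrightarrow{h_0}Gw\xrightarrow{k_0}Tx
\]
over $(Hh,Hk)$. For $g:x\to x'$, put $Tg=k'_0\cdot\widetilde{h'gk}\cdot h_0$. Then $MTg=H(k'h'gkh)=Hg$. As $M$ is faithful, $T$ is a functor, and $MT=H$.

If $x=Qw_0$, then $(\tilde h,\tilde k)$ is also a pair over $(Hh,Hk)$, so $Tx=Gw_0$. Similarly, for any diagonal $T'$, the pair $(T'h,T'k)$ lies over $(Hh,Hk)$, so $T'x=Tx$. Since $M$ is faithful, these equalities on objects give $TQ=G$ and $T'=T$. Remark \ref{r:basic} completes the proof.
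\end{proof}

\section{Discrete splitting bifibrations}

We finish by comparing Theorem \ref{t:cat} with the statement in \cite{LS}. In our notation, \cite[Definition 4.3]{LS} reads as follows.

\begin{definition}\label{d:dsb}
Let $P:C\to B$ be a functor. A \emph{$P$-split} of $b$ is an object $(h,c,k)$ of $1_b\dd P$ such that $hk:Pc\to Pc$ has a $P$-zig-zag. A \emph{$P$-split diagram} consists of $P$-splits $(h,c,k)$ of $b$ and $(h',c',k')$ of $b'$, and a morphism $g:b\to b'$, such that $(h,c,gk)\sim(h'g,c',k')$ in $g\dd P$. The functor $P$ is a \emph{discrete splitting bifibration} if, for each $P$-split diagram, there is exactly one commutative rectangle
\[
\xymatrix{c_0\ar[r]^{h_0}\ar[d]_{g_0}&c\ar[r]^{k_0}&c_0\ar[d]^{g_0}\\ c'_0\ar[r]_{h'_0}&c'\ar[r]_{k'_0}&c'_0}
\]
in $C$ whose morphisms are sent by $P$ to $h,k,g,h',k'$, respectively.
\end{definition}

\begin{proposition}\label{p:dsb}
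A functor $P:C\to B$ is a discrete splitting bifibration if and only if it satisfies {\rm(S1)}, {\rm(S2)} and
\begin{enumerate}
\item[\rm(S3$'$)] every $g:Pc\to Pc'$ that has a $P$-zig-zag equals $Pf$ for some $f:c\to c'$.
\end{enumerate}
In particular, every discrete splitting bifibration is stably closed.
\end{proposition}

\begin{proof}
Let $P$ be a discrete splitting bifibration. A morphism $g$ as in (S3$'$) forms a $P$-split diagram with $(1,c,1)$ and $(1,c',1)$. The rectangle over it yields $f=h'_0g_0k_0$, which proves (S3$'$). Every $f:c\to c'$ over $g$ gives such a rectangle, with identity rows, and (S1) follows. For $h$ and $k$ as in (S2), two copies of $(h,c,k)$ form a $P$-split diagram with $1_b$. The top row of its rectangle is a pair over $(h,k)$. Any such pair, taken twice with $g_0=1$, is a rectangle over this diagram, so the pair is unique.

Conversely, assume the three conditions and take a $P$-split diagram. Its two rows lift uniquely, by (S3$'$) and (S2). Composing the three given paths with suitable morphisms, we obtain in $h'gk\dd P$
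\[
(1,c,h'gk)\sim(hk,c,h'gk)\sim(h'gk,c',h'k')\sim(h'gk,c',1).
\]
So $h'gk=Pf$ for some $f:c\to c'$, and $g_0=k'_0fh_0$ lies over $g$. By (S1), $g_0$ is unique and the rectangle commutes.
\end{proof}

Condition (S3$'$) is strictly stronger than (S3).

\begin{example}\label{e:counter}
Consider the following three partial orders on $\{0,1,2,3\}$:
\[
\mathsf N:\ \vcenter{\xymatrix@=1.5em{2&3\\0\ar[u]&1\ar[ul]\ar[u]}}
\qquad\quad
\mathsf K:\ \vcenter{\xymatrix@=1.5em{2&3\\0\ar[u]\ar[ur]&1\ar[ul]\ar[u]}}
\qquad\quad
\mathsf 4:\ 0\to1\to2\to3 .
\]
Let $P:U\to V$ be one of the inclusions among $\mathsf N\subset\mathsf K\subset\mathsf 4$. All $P$-splits consist of identities. For $g:i\to j$ in $V$, the category $g\dd P$ is the interval $\{z\mid i\le z\le j\text{ in }V\}$, equipped with the order of $U$. So Definition \ref{d:dsb} says that $i\le j$ must hold in $U$ whenever $i$ and $j$ are connected in this category.
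\begin{enumerate}[(1)]
\item The inclusion $\mathsf N\to\mathsf K$ is a discrete splitting bifibration. The only new morphism is $0\to3$, and its interval $\{0,3\}$ is discrete in $\mathsf N$.
\item The inclusion $\mathsf K\to\mathsf 4$ is a discrete splitting bifibration. The new morphisms are $0\to1$ and $2\to3$, and their intervals $\{0,1\}$ and $\{2,3\}$ are discrete in $\mathsf K$.
\item The composite $\mathsf N\to\mathsf 4$ is not a discrete splitting bifibration. The interval of $0\to3$ is all of $\mathsf N$, which is connected by $0\to2\leftarrow1\to3$, but $0\not\le3$ in $\mathsf N$.
\end{enumerate}
\end{example}

By Remark \ref{r:basic}(3), we conclude:

\begin{corollary}
The discrete splitting bifibrations are not the right class of any orthogonal factorization system in $\Cat$ or in $\CAT$. In particular, \cite[Theorem 4.6]{LS} is false.
\end{corollary}

\begin{remark}
The faulty step is the end of part (2) of the proof in \cite{LS}, where a path in $g\dd F$ is taken to be a path in $g\dd E$. For the inclusion $F:\mathsf N\to\mathsf 4$, the construction given there produces $\mathsf N\to\mathsf K\to\mathsf 4$. The $F$-zig-zag for $0\to3$ involves the morphisms $0\to1$ and $2\to3$, which are absent from $\mathsf K$, and $\mathsf N\to\mathsf K$ is not a lax epimorphism, by Lemma \ref{l:crit}. In fact $F$ is already a lax strong monomorphism, being a composite of two.
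\end{remark}

\begin{remark}\label{r:inserter}
In \cite[Examples 3.7 and Question 4.7]{LS} it is asked whether every lax strong monomorphism of $\Cat$, or every discrete splitting bifibration, is an inserter. The answer is negative for both classes. Let $B$ be the free monoid on one generator $z$, viewed as a category, and let $P:\mathsf 1\to B$ be the unique functor. All $P$-splits consist of identities and every $g\dd P$ is discrete, so $P$ is a discrete splitting bifibration.

On the other hand, the inserter of $R,S:B\to Y$ has as objects the morphisms $\gamma:R\ast\to S\ast$, and as morphisms $\gamma\to\gamma'$ the $g$ with $Sg\cdot\gamma=\gamma'\cdot Rg$. If it has an object $\gamma$, then it has a morphism over $z$, namely $z:\gamma\cdot Rz\to Sz\cdot\gamma$. Hence $P$ is not an inserter.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AeBSV} J. Ad\'amek, R. El Bashir, M. Sobral and J. Velebil, On functors which are lax epimorphisms, \emph{Theory Appl. Categ.} 8 (2001), 509--521.

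\bibitem{AHS} J. Ad\'amek, H. Herrlich and G. E. Strecker, \emph{Abstract and Concrete Categories}, Wiley, 1990.

\bibitem{Bou} A. K. Bousfield, Constructions of factorization systems in categories, \emph{J. Pure Appl. Algebra} 9 (1977), 207--220.

\bibitem{DM} A. Do\~na Mateo, Cauchy density, arXiv:2507.07869 (2025).

\bibitem{FK} P. J. Freyd and G. M. Kelly, Categories of continuous functors, I, \emph{J. Pure Appl. Algebra} 2 (1972), 169--191.

\bibitem{I1} J. R. Isbell, Epimorphisms and dominions, in: \emph{Proc. Conf. Categorical Algebra (La Jolla, 1965)}, Springer, 1966, 232--246.

\bibitem{I3} J. R. Isbell, Epimorphisms and dominions, III, \emph{Amer. J. Math.} 90 (1968), 1025--1030.

\bibitem{Kelly} G. M. Kelly, Elementary observations on 2-categorical limits, \emph{Bull. Austral. Math. Soc.} 39 (1989), 301--317.

\bibitem{Lack} S. Lack, A 2-categories companion, in: \emph{Towards Higher Categories}, Springer, 2010, 105--191.

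\bibitem{LPS} F. Lucatelli Nunes, R. Prezado and L. Sousa, Cauchy completeness, lax epimorphisms and effective descent for split fibrations, arXiv:2210.12021 (2022).

\bibitem{LS} F. Lucatelli Nunes and L. Sousa, On lax epimorphisms and the associated factorization, arXiv:2109.09836. All our references are to the version dated March 24, 2022.

\bibitem{Mit} B. Mitchell, The dominion of Isbell, \emph{Trans. Amer. Math. Soc.} 167 (1972), 319--331.

\bibitem{Riehl} E. Riehl, \emph{Category Theory in Context}, Dover, 2016.

\bibitem{SW} R. Street and R. F. C. Walters, The comprehensive factorization of a functor, \emph{Bull. Amer. Math. Soc.} 79 (1973), 936--941.

\end{thebibliography}

\end{document}
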